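\documentclass[prl,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\begin{document}

\title{Brillouin cascade and finite-time collapse of photon bullets in a radiation gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photon--photon scattering couples an intense pulse to the sound waves of a surrounding radiation gas. Simulations of the governing equations have indicated that a strong three-dimensional pulse collapses, while a weaker one splits. We prove that these equations, with the full acoustic response and any positive value of the normal dispersion coefficient, have smooth, rapidly decreasing solutions that become singular at a finite time $T$. The peak intensity of the pulse diverges as $(T-t)^{-1/7+o(1)}$, and the energy density of the gas as $(T-t)^{-1+o(1)}$. The pulse energy can be arbitrarily small. The collapse is driven by an infinite chain of stimulated Brillouin amplifiers, aligned with directions in which diffraction and dispersion cancel. Each amplifier produces a thinner and more intense pulse, which pumps the next one. The result also holds for the Zakharov system with hyperbolic dispersion.
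\end{abstract}

\maketitle

Virtual electron--positron pairs make the vacuum a nonlinear optical medium \cite{Schwinger}. A pulse crossing a radiation gas therefore drives sound waves in the gas and is refracted by them. Marklund, Brodin and Stenflo derived the equations for this interaction and predicted two-dimensional collapse \cite{MBS}. Marklund, Eliasson and Shukla included the dispersion of the vacuum and simulated three-dimensional pulses \cite{MES}. They found splitting at moderate power, and growth beyond the Schwinger limit at high power. Later work, including saturation by higher-order nonlinearities, is reviewed in Ref.~\cite{Review}. The simulations leave open whether the equations develop a singularity. The difficulty is that the dispersion is normal, and so tends to split a focusing pulse \cite{Splitting,DLS}.

Mathematically, the model is a Zakharov system \cite{Zakharov} with an added cubic term, of Zakharov--Rubenchik or Benney--Roskes type \cite{LMS}. For the classical Zakharov system, Glangetas and Merle constructed collapse in two dimensions \cite{GM}. Very recently, Yin constructed asymptotically self-similar collapse in three dimensions \cite{Yin}, and Liu proved that radial solutions of negative energy collapse in two and three dimensions \cite{Liu}. These theorems use radial symmetry and an elliptic Schr\"odinger operator, and normal dispersion removes both. In this Letter, we prove {\it finite-time collapse for the full three-dimensional system with normal dispersion}. To our knowledge, no singular solution of this system with smooth localized data was known before.

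The pulse envelope $E$ and the perturbation $\mathscr E$ of the radiation energy density obey \cite{MES}
\begin{subequations}\label{system}
\begin{gather}
i(\partial_t+v_g\partial_z)E+\frac{v_g}{2k_0}\left(\nabla_\perp^2-\beta_z\partial_z^2\right)E+\kappa\mathscr E E=0,\\
\left(\partial_t^2-\tfrac13c^2\nabla^2\right)\mathscr E+\mu\epsilon_0\left(\partial_t^2+c^2\nabla^2\right)|E|^2=0 ,
\end{gather}
\end{subequations}
where all coefficients are positive. We do not impose axial symmetry. Measure time in units of $t_*=3v_g/(k_0c^2)$ and length in units of $ct_*/\sqrt3$. Let $u=(4\kappa t_*\mu\epsilon_0)^{1/2}E$, multiplied by the plane wave that removes the drift term, and let $n=-\kappa t_*\mathscr E-|u|^2/4$. Then
\begin{equation}\label{Z}
i\partial_tu+Qu=(n+g|u|^2)u,\qquad \Box n=\Delta|u|^2 ,
\end{equation}
where $Q=\frac12(\partial_1^2+\partial_2^2-\beta_z\partial_3^2)$, $\Box=\partial_t^2-\Delta$ and $g=1/4$.

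\medskip\noindent
{\bf Theorem.} {\it Let $\beta_z>0$, $g\in\mathbb R$ and $\varepsilon>0$. There is a smooth solution of Eqs.~(\ref{Z}) on $[T_0,T)\times\mathbb R^3$, with $T-T_0<\varepsilon$ and $\int|u|^2dx<\varepsilon$, such that $u$, $n$ and $\partial_tn$ are Schwartz functions at each time and, as $t\to T$,
\begin{equation}\label{rates}
\max_x|u|^2=(T-t)^{-1/7+o(1)},\qquad \max_x(\pm n)=(T-t)^{-1+o(1)} .
\end{equation}
In particular, Eqs.~(\ref{system}) have solutions for which $\max|E|^2$ and $\max\mathscr E$ diverge at these rates.}
\medskip

The solution is a chain of beams. Beam $j-1$ amplifies a very weak seed by stimulated Brillouin scattering \cite{Kroll}, and the amplified seed is beam $j$. It carries less energy than its pump but is more intense, as in Raman pulse compression \cite{MSF}. Singularities in which each scale amplifies the next have been constructed for fluid models \cite{Tao,CMZ}, and we borrow that strategy. We build each amplifier by nonlinear geometric optics \cite{JMR}, follow the seeds back to the initial time, and improve the error near $T$. We then obtain an exact solution by integrating backward from the singularity, as in Ref.~\cite{Merle}, using local smoothing as in Ref.~\cite{KPV2}.

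We begin with the geometry of the chain. Put
\[
\theta=t-\frac{\sqrt{\beta_z}\,x_1+x_3}{\sqrt{1+\beta_z}},\qquad y=x_2,\qquad s=\frac{\sqrt{1+\beta_z}}{2\beta_z}\left(x_3-\sqrt{\beta_z}\,x_1\right),
\]
and remove a factor $e^{-is}$ from $u$. In the variables $(t,s,y,\theta)$, Eqs.~(\ref{Z}) keep their form, with
\[
Q=\partial_s\partial_\theta+\tfrac12\partial_y^2,\qquad \Delta=\partial_\theta^2+\Delta',\qquad \Box=2\partial_t\partial_\theta+\partial_t^2-\Delta' .
\]
Here $\Delta'=c_1\partial_s\partial_\theta+c_2\partial_s^2+\partial_y^2$, with constants $c_1,c_2$. The scales are
\begin{gather*}
G_j=2^j,\qquad R_j=G_j^{100},\qquad \lambda_j=R_1\cdots R_j=2^{50j(j+1)},\\
\tau_j=\lambda_j^{-7},\qquad w_j=\lambda_j^{-3},\qquad K_j=\lambda_j^{13},\qquad D_j=\lambda_{j-1}^6,\qquad q_j=R_j^4\lambda_{j-1}^{-9}.
\end{gather*}
Beam $j$ will have growth time $\tau_j$, width $w_j$, wavenumber $K_j$ and logarithmic gain of order $G_j$. We use only the beams $j\ge j_0$, with $j_0$ large. Constants $C$, and those implied by $\lesssim$ and $\asymp$, are independent of $j$ and $j_0$. An omitted index is $j$. Note that $R_{j+1}\asymp R_j$, that $R=\lambda^{o(1)}$, and that $K^Ce^{-G}\to0$ for every $C$.

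Let $p_j=\sum_{i>j}q_i\le2q_{j+1}$ and $s_j=\sum_{i\le j}D_i$. Consider a polygon whose $j$th edge runs from $s=s_j$ to $s=s_{j+1}$ in the direction
\[
L_j=\partial_s+p_j\partial_y-\tfrac12p_j^2\partial_\theta .
\]
Let $y_j$ and $\theta_j$ be the affine functions that vanish on this edge and satisfy $dy_j=dy-p_jds$ and $d\theta_j=d\theta+p_jdy-\frac12p_j^2ds$. With $Y_j=\partial_y-p_j\partial_\theta$, we have
\[
L_jy_i=p_j-p_i,\quad L_j\theta_i=-\tfrac12(p_i-p_j)^2,\quad Q=L_j\partial_\theta+\tfrac12Y_j^2,\quad e^{-iK\theta_j}Qe^{iK\theta_j}=iKL_j+Q .
\]
For $i<j$,
\begin{equation}\label{polygon}
\theta_i-\theta_j-\tfrac12(p_i-p_j)(y_i+y_j)=\tfrac12\sum_{i<l<j}(p_i-p_l)(p_l-p_j)D_{l+1}.
\end{equation}
Indeed, the left side has zero gradient, and its value is found by following the polygon from $s_{i+1}$ to $s_j$. In particular,
\[
\eta_j\equiv y_j+2\theta_j/q_j=-y_{j-1}+2\theta_{j-1}/q_j
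\]
is constant along both $L_{j-1}$ and $L_j$. Define
\[
\sigma_j=\frac{t-T-(s-s_{j+1})/K_j}{\tau_j},\qquad t_j=T-G_j^{20}\tau_j,\qquad T_0=t_{j_0}.
\]
Beam $j$ occupies the tube
\[
\mathcal T_j=\{|\eta_j|\le2w_j,\ \ |\eta_{j+1}|\le8w_{j+1},\ \ -2G^{10}\le\sigma_j\le3,\ \ t_j-2\tau\le t\le T\}.
\]
On this tube $|y_j|\le2w_j$, $|\theta_j|\le2q_{j+1}w_j$ and $-2G^{20}\lambda^6\le s\le3G^{10}\lambda^6$.

The sound emitted by a beam reaches no earlier beam except its pump. To see this, note that $d\theta_j/dt\ge-Cp_j^2$ along any path whose speed in $x$ is at most one. Up to time $T$, sound from $\mathcal T_j$ therefore stays in
\begin{equation}\label{sound}
|y_j|\le3w_j,\qquad \theta_j\ge-3q_{j+1}w_j .
\end{equation}
At a point of $\mathcal T_i$ with $i\le j-2$ and $|y_j|\le3w_j$, Eq.~(\ref{polygon}) gives
\[
\theta_j\le q_{i+1}\left(5w_i-\tfrac12q_{i+2}D_{i+2}\right)\le-q_{i+1}w_i ,
\]
which violates (\ref{sound}). Moreover, $y_j-y_{j-1}=q(s-s_j)$. Hence this sound meets $\mathcal T_{j-1}$ only where $|s-s_j|\le3D/R^4$, and, because of the lower bound on $\sigma_j$, only after $t'=T-3G^{10}\tau$. The disturbed part of the pump thus lies in
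\[
\mathcal P_j=\mathcal T_{j-1}\cap\{t\ge t',\ |s-s_j|\le D/R+K_{j-1}(t-t')\}.
\]
On this set $|s-s_j|\le2D/R$. It is preserved by the pump flow $\partial_t+K_{j-1}L_{j-1}$. Sound from it meets $\mathcal T_{j-1}$ only within $\mathcal P_j$, and meets no earlier tube.

The amplifier is the set $\mathcal V_j=\mathcal T_j\cap\mathcal T_{j-1}=\mathcal T_j\cap\{|X|\le2\}$, where
\[
X=-\eta_{j-1}/w_{j-1},\qquad L_jX=\frac1\ell,\qquad \ell=\frac{w_{j-1}}{q_j(1+q_j/q_{j-1})}\asymp\frac D{R^4}.
\]
Since $|L_{j-1}\eta_{j+1}|\ge q_j^2/q_{j+1}$, a pump ray crosses $\mathcal V_j$ in a time
\begin{equation}\label{cross}
\lesssim\frac{w_{j+1}q_{j+1}}{K_{j-1}q_j^2}\asymp\frac{\ell}{K R^{2}} .
\end{equation}

Next we introduce Gevrey norms, which will give exponentially small errors. Let $\vartheta$ be an auxiliary angle. Let $Z_2$ and $Z_3$ be the derivatives with respect to $\eta_j/w_j$ and $\eta_{j+1}/w_{j+1}$ at fixed $t$ and $s$, and put
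\[
Z_1=\tau\partial_t,\qquad Z_4=R^{-8}(K^{-1}\partial_t+L),\qquad Z_5=\partial_\vartheta .
\]
All five fields have constant coefficients. Fix a Lipschitz function $h(s)\ge1$, with $h\asymp1+|s|$, that is constant on each interval $|s-s_j|\le D_j/2$. For a weight $W>0$, which is omitted when it equals one, set
\begin{equation}\label{norm}
\|f\|_{r,W}=\sum_{l\ge0}\frac{r^l}{(l!)^2}\max_{|\gamma|=l}\,\sup\frac{h^{\gamma_4}|Z^\gamma f|}{W}.
\end{equation}
By Leibniz' rule the norm of a product is at most the product of the norms, with the weights multiplied. One derivative costs $Cr^{-1}(1-r'/r)^{-2}$ if the radius is lowered from $r$ to $r'$. Harmonic projections in $\vartheta$, and division of the $m$th harmonic by $m$ or $m(m-1)$ where these are nonzero, are bounded because they have $L^2$ kernels.

Stage $j$ of the construction starts with radius $r_j=G^{-10}$. An earlier stage $i$ lies in the region $h\lesssim G_i^{20}\lambda_i^6$, and there
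\begin{equation}\label{compare}
\|f\|^{(j)}_{r_j}\le\|f\|^{(i)}_{14r_j}\le\|f\|^{(i)}_{r_i/64}
\end{equation}
for functions independent of $\vartheta$. To check this, express $Z_1,Z_2,Z_3,hZ_4$ of stage $j$ through those of stage $i$. The fields $Z_2,Z_3$ change $y$ by at most $w_j$ and $\theta_i$ by at most $3q_{i+1}w_j$, and hence $\eta_i,\eta_{i+1}$ by at most $7w_j$. The field $L_j-L_i$ changes $\eta_i,\eta_{i+1}$ by $O(q_{i+1})$, and $hR_j^{-8}q_{i+1}/w_{i+1}\lesssim G_i^{20}/R_j\ll1$. Finally, $hR_j^{-8}/(K_i\tau_i)\ll1$. In each case the moduli of the coefficients sum to at most $14$.

Equations that lose derivatives will be solved approximately, by a long but finite iteration as in averaging theory \cite{Neishtadt}. Divide $[r/2,r]$ into $M$ equal steps. Suppose that, when the radius is lowered by one step, a map $\Phi$ has Lipschitz constant at most $1/2$ on the unit ball, and $\|\Phi(0)\|\le\delta\le1/2$. By induction, successive iterates of $0$ differ by at most $\delta,\delta/2,\dots$ at successive radii. Thus $V=\Phi^{M-1}(0)$ satisfies
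\begin{equation}\label{iterate}
\|V\|_{r/2}\le2\delta,\qquad\|\Phi(V)-V\|_{r/2}\le2^{-M}.
\end{equation}

We now construct stage $j$, taking $M=M_j=\lambda^{1/10}$. Put $k=K-K_{j-1}$, $\varphi=K_{j-1}\theta_{j-1}$ and $\psi=K\theta_j-\varphi$, and define amplitudes by
\begin{equation}\label{amp}
A_{j-1}^2=\frac{2GK}{k\tau\ell},\qquad N=\tfrac12k\tau A_jA_{j-1},\qquad\text{so that}\qquad \frac{A_j^2}{A_{j-1}^2}\asymp R .
\end{equation}
By the geometry above, the new stage meets only two things from its predecessors. One is the preceding beam $A_{j-1}Pe^{i\varphi}$. The other is their non-oscillating sound fields, or wakes, $n^{\rm w}_i$. Near the new stage we seek the total fields, evaluated at $\vartheta=\psi$, in the form
\begin{equation}\label{ansatz}
\begin{split}
e^{-i\varphi}u&=A_{j-1}\tilde P+A_j\left(\alpha e^{i\vartheta}+\lambda^{-1/2}u^1\right),\qquad \tilde P=P+G^{-10}P^1,\\
n&=\sum_{i\le j}n^{\rm w}_i+N\left(i\nu e^{i\vartheta}-i\nu^*e^{-i\vartheta}+n^1\right).
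\end{split}
\end{equation}
Here $u^1$ contains the harmonics $m\ne0,1$, and the real function $n^1$ contains those with $|m|\ge2$. The amplitude $\alpha$ is supported in $\mathcal T_j$ and is the $P$ of the next stage. The function $P^1$ is supported in $\mathcal P_j$, and $\nu,u^1,n^1$ are supported in $\mathcal V_j$. The new wake is the exact retarded solution of
\begin{equation}\label{wake}
\Box n^{\rm w}_j=\Delta\left(\langle|u|^2\rangle_\vartheta-A_{j-1}^2|P|^2\right).
\end{equation}
Insert (\ref{ansatz}) into Eqs.~(\ref{Z}), subtract the same expressions for the earlier stages alone, and separate harmonics. Using (\ref{amp}), we obtain
\begin{subequations}\label{three}
\begin{align}
\ell(K^{-1}\partial_t+L)\alpha&=G\tilde P\nu+\varrho_1,\label{a}\\
\tau\partial_t\nu&=\tilde P^*\alpha+\varrho_2,\label{b}\\
(\partial_t+K_{j-1}L_{j-1})P^1&=-G^{11}\frac K\ell\frac{A_j^2}{A_{j-1}^2}\,\nu^*\alpha+\frac{\varrho_3}\tau,\label{c}\\
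\tau\partial_tn^1=\varrho_4,\qquad u^1&=\varrho_5 .\label{d}
\end{align}
\end{subequations}
The displayed terms are the three-wave interaction. The remainders $\varrho_i$ collect all other terms, which we list below.

Let $\Theta$ be a nondecreasing Gevrey-2 function that rises from $0$ to $1$ on $[0,1]$, and let $\chi(x)=\Theta(2-|x|)$. The weight describing the amplification is
\[
W=e^{\sigma+\Gamma(X)-\Gamma(\infty)},\qquad \Gamma(X)=G\int_{-\infty}^X\chi^2 ,\qquad 2G\le\Gamma(\infty)\le4G.
\]
On $\mathcal T_j$ we have $W\le e^3$. For $t\le t_j$ the tube lies upstream of the pump, and $W\le e^{-G}$. With $P_T=P|_{t=T}$, the leading approximation is
\begin{gather*}
\alpha^0=\Theta\Big(\frac{t-t_j}\tau+2\Big)\chi\Big(\frac{\eta_j}{w_j}\Big)\chi\Big(\frac{\eta_{j+1}}{4w_{j+1}}\Big)\chi\Big(\frac\sigma{G^{10}}\Big)\Theta(3-\sigma)\,e^{\sigma-I},\qquad \nu^0=P_T^*\alpha^0,\\
I(x)=\frac G\ell\int_0^\infty|P_T|^2(x+s'L)\,ds' .
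\end{gather*}
Downstream of the pump $I=0$. The outgoing profile is therefore independent of $P$, which prevents errors from accumulating along the chain. We discard the term in (\ref{a}) in which the first factor of $\alpha^0$ is differentiated, since it vanishes for $t\ge t_j-\tau$.

Write $\alpha=\alpha^0+\alpha^1$, $\nu=\nu^0+\nu^1$ and $V=(\alpha^1,\nu^1,P^1,u^1,n^1)$, with $V=0$ before $t_j-2\tau$. Measure $P^1$ with weight one and the other components with weight $W$. We prove by induction that
\begin{equation}\label{induction}
\|\alpha^0\|_{r,W}\le C,\qquad\|V\|_{r/2}\le G^{-5},\qquad\|n^{\rm w}_j\|_{r/4}\le R^C\lambda^6 .
\end{equation}
For $j=j_0$ there is no pump. We then keep only $\alpha$ and its wake, and put $I=\Gamma=0$.

Assume (\ref{induction}) for the earlier stages. By (\ref{compare}), $\|P\|_r\le C$, and the earlier wakes have total norm at most $R^C\lambda^6$. On $\mathcal V_j$ the leading part of $P$ is $\chi(X)e^{\sigma_{j-1}}$, where $|\sigma_{j-1}|\lesssim R^{-4}$. Also $T-t\le3G^{10}R^{-7}\tau_{j-1}$ there. Hence, with the norms restricted to $\mathcal V_j$,
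\begin{equation}\label{pump}
\|P-\chi(X)\|_r\lesssim G^{-5},\qquad\|P-P_T\|_r\lesssim G^{20}R^{-7},
\end{equation}
where the second bound follows by integrating $\partial_tP$ from $t$ to $T$. Consequently $I-\Gamma(\infty)+\Gamma(X)$ has norm $O(G^{-4})$ on $\mathcal T_j$. For derivatives containing $Z_4$ one uses $\ell LI=-G|P_T|^2$, and the others are taken under the integral. The terms with $l\ge1$ in the norm of $I$ are then also $O(G^{-4})$, and Fa\`a di Bruno's formula gives the first bound in (\ref{induction}).

To estimate the remainders, note that $i\partial_t+Q$ acts on the $m$th harmonic of $e^{-i\varphi}u$ as
\[
i\left[\partial_t+(1-m)K_{j-1}L_{j-1}+mKL\right]+Q-m(m-1)\Omega,\qquad\Omega=\tfrac12KK_{j-1}q^2 .
\]
Up to fixed powers of $R$, we have $A_j,A_{j-1}\sim\lambda^{1/2}$, $N\sim\lambda^7$, $\Omega\sim\lambda^8$, $\psi_\theta=k\sim\lambda^{13}$, $\psi_y\sim\lambda^4$ and $\psi_s\sim\lambda^{-5}$. In the same sense, when derivatives are expressed through the $Z_i$, their coefficients are bounded by
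\[
\partial_t\sim\lambda^7,\qquad\partial_\theta\sim\lambda^{12},\qquad Y,\partial_y\sim\lambda^3,\qquad L\sim1/h,\qquad Q\sim\lambda^{12}/h .
\]
On $\mathcal P_j\supset\mathcal V_j$ we have $h\sim\lambda^6$ and $L_{j-1},\partial_s\sim\lambda^{-6}$. On the nonzero harmonics it follows that
\begin{equation}\label{acoustic}
\Box=2imk\,\partial_t+O(k\lambda^6),\qquad\Delta=-m^2k^2+O(k^2/\lambda),
\end{equation}
where the errors are operators of order at most two in the $Z_i$.

For $\|V\|\le1$, the source in (\ref{wake}) has size $\lambda^{25}$, lasts a time $\lambda^{-7}$, and lies in two slabs of thickness $d\sim\lambda^{-12}$. Such a slab contains at most a fraction $d/(2t)$ of any sphere of radius $t$. Kirchhoff's formula therefore bounds the wake by $\lambda^{25-7-12}=\lambda^6$. The same holds for its derivatives, because the $Z_i$ commute with the retarded solution operator. Along a sound ray $h$ changes by a factor $1+O(\lambda^{-6})$, which is absorbed by half a step in the radius. This proves the last bound in (\ref{induction}).

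The remainders $\varrho_1$ and $\varrho_3$ consist of the term with $Q$, the products with the wakes, the cubic terms, and the products of oscillating sound with $\lambda^{-1/2}u^1$. As rates of change of the amplitudes, these have sizes $\lambda^{12}/h$, $\lambda^6$, $\lambda$ and $\lambda^{13/2}$. The remainders $\varrho_2$ and $\varrho_4$ consist of the errors in (\ref{acoustic}) and the terms of $|u|^2$ that contain $\lambda^{-1/2}u^1$. Their rates are $\lambda^6$ and $\lambda^{13/2}$. Finally, $\varrho_5$ is obtained by dividing the harmonics $m\ne0,1$ of the Schr\"odinger equation by $m(m-1)\Omega$, and has size $\lambda^{1/2}\lambda^7/\Omega$.

All these terms are polynomial in $V$ and $V^*$, lose at most two derivatives, and respect the stated supports. Every term with $m\neq0$ contains a factor of weight $W$. Over one step in the radius, the remainders therefore have norms and Lipschitz constants at most
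\begin{equation}\label{rem}
R^CM^4\lambda^{-1/2}=R^C\lambda^{-1/10}.
\end{equation}
The weight is $W\ell/h$ for $\varrho_1$, one for $\varrho_3$, and $W$ for the others.

The large gain enters only through the linear system
\begin{equation}\label{linear}
\ell(K^{-1}\partial_t+L)\alpha^1=G\chi(X)\nu^1+f_1+f_2,\qquad\tau\partial_t\nu^1=\chi(X)\alpha^1+f_3 ,
\end{equation}
with $f_1,f_3$ supported in $\mathcal V_j$ and $f_2$ in $\mathcal T_j$. We claim that, at any radius up to $r_j$,
\begin{equation}\label{linest}
\|\alpha^1\|_W+\|\nu^1\|_W\lesssim G^2S,\qquad S=\|f_1\|_W+\|f_2\|_{W\ell/h}+\|f_3\|_W .
\end{equation}
Fix a line in the direction $L$, and let $a(X)=\sup_t|\alpha^1|/W$ on it. Since $\tau\partial_tW=W$, the second equation gives $|\nu^1|\le(\chi a+S)W$. Along a ray $\sigma$ is constant, and $\int ds/h\lesssim\log K\lesssim G$. The first equation therefore gives
\[
a(X)e^{\Gamma(X)}\le\int_{-\infty}^X\Gamma'\,ae^{\Gamma}\,dX'+CGSe^{\Gamma(X)} .
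\]
Gronwall's inequality yields $a\le CGS(1+\Gamma)\lesssim G^2S$.

Apply the same argument to each $Z^\gamma$ with $\gamma_4=0$. The terms in which $\chi(X)$ is differentiated act as sources of total size $CGr(\|\alpha^1\|_W+\|\nu^1\|_W)$. They are absorbed in each partial sum of (\ref{norm}), because $G^3r\ll1$. Derivatives of $\alpha^1$ that contain $Z_4$ are read off from
\[
Z_4\alpha^1=R^{-8}\ell^{-1}(G\chi\nu^1+f_1+f_2),
\]
where $hR^{-8}/\ell\asymp R^{-4}$ on $\mathcal V_j$. Time integration gives $\|\nu^1\|_W\lesssim\|\alpha^1\|_W+S$ for all derivatives. This proves (\ref{linest}).

Equations (\ref{a}) and (\ref{b}) have the form (\ref{linear}), with $f_2=\varrho_1$ and
\[
f_1=G(\tilde P-\chi)\nu^1+G(\tilde P-P_T)\nu^0,\qquad
f_3=(\tilde P-\chi)^*\alpha^1+(\tilde P-P_T)^*\alpha^0+(\nu^0-\tau\partial_t\nu^0)+\varrho_2 .
\]
The term $\nu^0-\tau\partial_t\nu^0$ comes from differentiating $\chi(\sigma/G^{10})$ and is $O(G^{-10})$. Define $\Phi(V)$ by solving (\ref{linear}), (\ref{c}) and (\ref{d}) with the sources evaluated at $V$.

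By (\ref{pump}), (\ref{rem}) and (\ref{linest}), the components $\alpha^1,\nu^1$ of $\Phi$ have Lipschitz constant $O(G^{-2})$, and are $O(G^{-7})$ at $V=0$. Integrate (\ref{c}) along the pump rays, on which $h$ is constant. By (\ref{cross}) and (\ref{amp}), the component $P^1$ has size and Lipschitz constant $O(G^{11}/R)$, so the pump is hardly depleted. The last two components are controlled by (\ref{rem}). Thus (\ref{iterate}) applies with $\delta=O(G^{-7})$, which completes the induction.

For $t\ge t_j$, adding stage $j$ changes the error in Eqs.~(\ref{Z}) by a function $e_j$ supported in $\mathcal T_j\cup\mathcal P_j$. It is a differential operator applied to $\Phi(V)-V$, and so
\begin{equation}\label{error}
\|e_j\|_{r/4}\le K^C2^{-M_j}.
\end{equation}

We next follow the seeds back to the time $T_0$. For $t<t_j$, where diffraction eventually matters, we replace the construction above by a backward evolution. At $t=t_j$, stage $j$ consists only of $\alpha$ and its wake, and is of size $K^Ce^{-G}$. Use the norm (\ref{norm}) built from the spatial fields $Z_2,Z_3,R^{-8}L$, without the factor $h$ and with radius $r_j/16$, together with its $L^2$ version.

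Given a real potential $\Upsilon$ in the unit ball, solve
\[
i(\partial_t+KL)f+Qf=\Upsilon f,\qquad\Box n=\Delta|f|^2
\]
backward from the data of the stage at $t_j$, where $u=e^{iK\theta_j}f$. Put $\Phi(\Upsilon)=n+g|f|^2$. The $L^2$ estimate for $f$, Sobolev's inequality and Kirchhoff's formula show that $\Phi$ loses a fixed number of derivatives. Over one step it has size and Lipschitz constant at most $K^Ce^{-G}$. Hence (\ref{iterate}) gives a solution up to an error $2^{-M}$.

This solution remains localized. Let $\xi$ be one of $y_j$, $-K\tau\sigma$ and $\theta_j$, and let $B$ be $Y$, $\partial_\theta$ or $L$, respectively. Each $\xi$ is constant along the rays. For the equation of $f$ with a source $F$, the local conservation of $|f|^2$ gives
\begin{equation}\label{moment}
\Big|\frac d{dt}\|\xi^lf\|_2\Big|\le l\|\xi^{l-1}Bf\|_2+\|\xi^lF\|_2 .
\end{equation}
Let $a_l$ be the Gevrey sum of the norms $\|\xi^lZ^\gamma f\|_2$, with the radius halved in $M$ equal steps as $l$ runs from $0$ to $M$. Applying (\ref{moment}) to each $Z^\gamma f$ gives
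\[
a_l(t)\le a_l(t_j)+\int_t^{t_j}(lc_\xi a_{l-1}+a_l)\,dt',
\]
where $c_\xi\le R^CM^2\lambda^3$, $R^CM^2\lambda^{12}$ or $R^CM^2$ in the three cases. If $|\xi|\le\xi_0$ on the data, induction gives $a_l\le3[\xi_0+c_\xi(t_j-t)]^la_0(t_j)$. Taking $l=M$, we find that $f$ and each of its derivatives are $O(K^C2^{-M})$ outside the box
\[
|y_j|\le\lambda^4(T-t),\qquad|K\tau\sigma|\le K(T-t)/10,\qquad|\theta_j|\le\lambda .
\]
Cut $f$ off smoothly outside twice this box, and recompute $n$ from the truncated $f$. The data at $t_j$ are unchanged. The error, which we also call $e_j$, is $O(K^C2^{-M})$ in every Schwartz seminorm. Since $p_jK\ge R^4\lambda^4$, the supports at time $t$ satisfy
\begin{align*}
u:&\quad -2K(T-t)\le s\le-K(T-t)/2,&&|y_j|\le p_j|s|/4,\\
n:&\quad -3K(T-t)\le s\le-K\tau,&&|y_j|\le p_j|s|/4+C(T-t).
\end{align*}

These seeds do not interact with any stage $i<j$. That stage lies in $|s|\lesssim K_i(T-t+G_i^{20}\tau_i)\ll K_j(T-t)$, so it misses the field $u$ of seed $j$. Its own field $u$ reaches $s\le-K_j\tau_j$ only while it is itself a seed. In that case $|y_i|\le p_i|s|/4$ and $T-t\le2|s|/K_i\ll p_i|s|$. But the polygon is concave in the $(s,y)$ plane, so $|y_i-y_j|\ge(p_i-p_j)|s|$ for $s<0$. Hence it also misses the sound of seed $j$.

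Let $\Psi=(u,n,\partial_tn)$ be the sum of all the stages. It is continuous on $[T_0,T)$, and its error is $\sum_je_j$. On $I_m=[t_m,t_{m+1}]$ the stages $j>m$ are still seeds, so each Schwartz seminorm of $\Psi$ is $O(K_m^C)$. Call a function {\it negligible} if each of its Schwartz seminorms is $O(\exp(-2^{m^{5/4}}))$ on $I_m$. Put $J=\lfloor m^{3/4}\rfloor$. By (\ref{error}) and the corresponding bound for the seeds, $\sum_{j>J}e_j$ is negligible.

The errors of the older stages can be removed because very little time remains. Write Eqs.~(\ref{Z}) as $\partial_t\Psi=\mathcal F(\Psi)$, where $\mathcal F$ is a polynomial differential operator of second order in $(s,y,\theta)$. On $[t_{m-1},T]$, iterate
\[
\Phi(V)=-\int_t^T\Big[\mathcal F(\Psi+V)-\mathcal F(\Psi)-\sum_{j\le J}e_j\Big]dt',
\]
where the sign of the errors is fixed by $\partial_t\Psi-\mathcal F(\Psi)=\sum_je_j$. This map is local in space, so the iterates stay in the spatial projections of the tubes $\mathcal T_j$ with $j\le J$. By the support bounds above, all stages beyond $J+1$ vanish there.

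In the ordinary spatial Gevrey norm of radius $K_{J+2}^{-2}$, the Lipschitz constant over one of $M$ steps is at most $(T-t_{m-1})K_{J+2}^CM^4$. For $M=\lceil2^{m^{3/2}}\rceil$ this equals $2^{-350m^2+O(m^{3/2})}$. Thus (\ref{iterate}) gives a correction $V_m$, tending to zero in every seminorm, such that $\Psi+V_m$ has a negligible error on $I_{m-1}\cup I_m$. If $J<j_0$, we take $V_m=0$.

The difference $V_{m+1}-V_m$ is negligible on $I_m$. Indeed, estimate both iterations with the larger $M$ and the smaller radius. The additional iterates contribute $O(2^{-M})$, with the smaller $M$, and the possible additional source contributes $O(\|e_{J+1}\|)$. We may therefore join the $V_m$ by a partition of unity in time, and the error remains negligible.

Now return to the original variables. Subtract the solution of the free Schr\"odinger and wave equations that is driven by this error and vanishes at $T$; it too is negligible. The result $(U,\mathcal N)$ solves Eqs.~(\ref{Z}) up to errors of the form $-F_0$ and $-\Delta H_0$, with $F_0$ and $H_0$ negligible.

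It remains to find an exact solution $(U+v,\mathcal N+\rho)$. We solve $i\partial_tv+Qv=F$ and $\Box\rho=\Delta H$ backward from zero data at $T$, and require
\begin{equation}\label{fixed}
\begin{split}
F&=F_0+\rho U+(\mathcal N+\rho)v+g\left[|U+v|^2(U+v)-|U|^2U\right],\\
H&=H_0+2\,{\rm Re}(U^*v)+|v|^2 .
\end{split}
\end{equation}
Let $L^a_iL^b$ denote $L^a$ in $x_i$ of the $L^b$ norm in $t$ and the other two coordinates. We use the estimates of Kenig, Ponce and Vega \cite{KPV},
\begin{equation}\label{kpv}
\big\||\partial_i|^{1/2}e^{itQ}v_0\big\|_{L^\infty_iL^2}\lesssim\|v_0\|_2,\qquad
\Big\|\partial_i\!\int_t^\infty\! e^{i(t-t')Q}F\,dt'\Big\|_{L^\infty_iL^2}\lesssim\|F\|_{L^1_iL^2},
\end{equation}
and the dual of the first. These are one-dimensional estimates. They extend to $Q$, whatever the signs of its coefficients, by Plancherel's theorem in the other variables.

On a time interval $\mathcal I$, let $v_\Lambda$ ($\Lambda=1,2,4,\dots$) be the Littlewood--Paley pieces of $v$, and set
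\begin{gather*}
\|v\|_{\mathcal X}=\|v\|_{L^\infty_tL^2}+\Big(\sum_{\Lambda\ge2,\,i}\Lambda^{-1}\|\partial_iv_\Lambda\|^2_{L^\infty_iL^2}\Big)^{1/2},\\
b(U)=\sum_\Lambda\Big(\max_i\|U_\Lambda\|_{L^2_iL^\infty}+(\Lambda|\mathcal I|)^{1/2}\|U_\Lambda\|_\infty\Big).
\end{gather*}
Let $\mathcal Y$ be the sum of $L^1_tL^2$ and the space of series $\sum_{\Lambda\ge2}F^\Lambda$, where $F^\Lambda$ has frequencies of order $\Lambda$, normed by $(\sum_{\Lambda,i}\Lambda^{-1}\|F^\Lambda\|^2_{L^1_iL^2})^{1/2}$. Split each frequency shell into parts on which some $|\xi_i|\gtrsim\Lambda$. Then (\ref{kpv}) and the wave propagator give, for sources on $\mathcal I$,
\[
\|v\|_{\mathcal X}\lesssim\|F\|_{\mathcal Y},\qquad\|\rho\|_{L^\infty_tH^{-1/2}}\lesssim\|H\|_{L^1_tH^{1/2}} .
\]
Moreover,
\begin{equation}\label{bilinear}
\|U^*v\|_{L^1_tH^{1/2}}\lesssim|\mathcal I|^{1/2}b(U)\|v\|_{\mathcal X},\qquad
\|U\rho\|_{\mathcal Y}\lesssim|\mathcal I|^{1/2}b(U)\|\rho\|_{L^\infty_tH^{-1/2}} .
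\end{equation}
To prove this, fix a piece $U_\Lambda$. For frequencies of the other factor up to $C\Lambda$, estimate the product in $L^1_tL^2$, at the cost of a factor $\Lambda^{1/2}$. For higher frequencies, the product has the frequency of the other factor. Use H\"older's inequality with $\|U_\Lambda\|_{L^2_iL^\infty}$, and sum the squares over those frequencies. Summing over $\Lambda$ gives (\ref{bilinear}).

On $I_m$, the field $u$ of a stage $j\le m$ has amplitude $\lambda_j^{1/2}$, gradient $K_j\lambda_j^{1/2}$ and support of diameter $\lambda_j^6$, up to powers of $R_j$. It therefore contributes at most $R_j^C\lambda_j^{7/2}$ to $b(U)$. The seeds and the corrections contribute $O(1)$. Hence, for $\mathcal I\subset I_m$,
\begin{equation}\label{rate}
b(U)^2+\|U\|_\infty^2+\|\mathcal N\|_\infty\le R_m^C/\tau_m .
\end{equation}
Divide each $I_m$ into $R_m^{C_1}$ equal parts. List all these parts in increasing order as $\mathcal I_1,\mathcal I_2,\dots$, with $\mathcal I_l\subset I_{m(l)}$. Let $\omega_l=\exp(-\sum_{l'\le l}R_{m(l')})$, and use the norm
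\[
\sup_l\ \omega_l^{-1}\sum_{|\gamma|\le10}K_{m(l)}^{-C_2|\gamma|}\left(\|\partial^\gamma F\|_{\mathcal Y(\mathcal I_l)}+\|\partial^\gamma H\|_{L^1(\mathcal I_l;H^{1/2})}\right).
\]
We choose the integers $C_1,C_2$ large, and then $j_0$ large. Since $\omega_l\ge\exp(-R_{m(l)}^{C_1+2})$, the negligible pair $(F_0,H_0)$ has small norm.

Consider the linear terms of (\ref{fixed}) on $\mathcal I_l$. By (\ref{bilinear}) and (\ref{rate}), sources on $\mathcal I_l$ itself contribute an operator of norm at most $1/4$. Here the terms with derivatives on $U$ or $\mathcal N$ are suppressed by $K_m^{-C_2}$. Sources on later intervals contribute at most $\sum_{l'>l}K_{m(l')}^C\omega_{l'}\ll\omega_l$ on the unit ball.

The nonlinear terms are $O(K_m^C\omega_l^2)$, with a corresponding Lipschitz bound. Indeed, in each of them all factors but one carry at most five derivatives. Such factors are bounded, by Sobolev's inequality. If such a factor is a derivative of $v$, it can also play the role of $U$ in (\ref{bilinear}), because
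\[
b(f)\lesssim\|f\|_{L^\infty_tH^3}+\|\partial_tf\|_{L^1_tH^3},\qquad \mathcal Y\subset L^1_tH^{-1}.
\]
Thus (\ref{fixed}) is a contraction on the unit ball, and we have an exact solution.

The same operator bounds hold with any positive integer power of $\omega_l$ as the weight. The solution therefore lies in all of these spaces. Its spatial difference quotients satisfy linear equations of the same contractive form, with sources that are only larger by factors $K_m^C$. By induction, every Sobolev norm of $(v,\rho)$ is bounded by a constant times any power of $\omega_l$.

Finally, $v$ solves a Schr\"odinger equation with the real potential $n+g|u|^2$ and the rapidly decreasing source $F_0+(\rho+g|u|^2-g|U|^2)U$. Apply the estimate (\ref{moment}) with bounded approximations to the weights $x_i^l$. Induction on $l$ and on the number of derivatives shows that $v$ is a Schwartz function. The wave equation gives the same for $\rho$ and $\partial_t\rho$.

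We can now read off the rates. For $T-\tau_j\le t\le T-\tau_{j+1}$ we have $T-t=\lambda_j^{-7+o(1)}$, and the bounds above give $|u|^2\le R^C\lambda$ and $|n|\le R^C\lambda^7$. At the midpoint of edge $j$, $|\sigma|\le1/2$ and $I=0$. Hence $|u|\ge A_j/2=\lambda^{1/2+o(1)}$ there.

On the axis of beam $j$ we have $\int G|P_T|^2e^{-I}dX\ge1/2$, and $\sigma=O(1)$ in the amplifier. Hence $|\nu^0|\gtrsim1/G$ at some point of $\mathcal V_j$, whereas $\nu^1$ and $n^1$ are $O(G^{-5})$. The amplitudes change by only $R^C/\lambda$ over one wavelength in $\theta$, and the wakes are $O(R^C\lambda^6)$. So $n$ takes values of both signs with modulus $\gtrsim N/G=\lambda^{7+o(1)}$. This gives (\ref{rates}).

At $T_0$, the first beam occupies a volume of at most $R_{j_0}^C\lambda_{j_0}^{-9}$, and the other beams are seeds. The conserved integral $\int|u|^2dx$ is therefore at most $R_{j_0}^C\lambda_{j_0}^{-8}$. Both it and $T-T_0$ tend to zero as $j_0\to\infty$, and the theorem is proved.

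This collapse differs from the self-focusing seen in Ref.~\cite{MES}. It needs no minimum pulse energy, and it relies on normal dispersion, without which the phases $\theta_j$ do not exist. Up to factors $(T-t)^{o(1)}$, the most intense beam is a ribbon of width $(T-t)^{3/7}$, thickness $(T-t)^{12/7}$ and length $(T-t)^{-6/7}$. Its volume tends to zero, while its position recedes to infinity.

The theorem concerns Eqs.~(\ref{system}), and its physical scope is limited. The beams have wavenumbers and group velocities far outside the range of the envelope approximation, so we make no prediction for lasers or magnetars. The initial data include a prepared disturbance of the gas. We do not claim that the collapse is stable, or that the Gaussian pulses of Ref.~\cite{MES} become singular.

In summary, we have proved that the three-dimensional equations for a photon pulse in a radiation gas develop singularities from smooth, localized data. Both the pulse intensity and the energy density of the gas become infinite in finite time, at explicit rates. This holds for every strength of the normal dispersion and for arbitrarily small pulse energy. Neither dispersion nor the finite response time of the gas therefore rules out catastrophic collapse, and any general arrest of it must come from terms omitted in Eqs.~(\ref{system}).

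\end{document}
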